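\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{A short proof of convergence for \\ the Neumann numerical boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article gives a short, self-contained proof of a theorem of Coulombel and Lagouti\`ere on the $\ell^\infty$ convergence
of explicit schemes for the transport equation on an interval, with extrapolation at the outflow boundary. The stencil and the
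order of extrapolation are arbitrary, and no dissipation is assumed. We write down a norm, uniformly equivalent to the $\ell^2$
norm, in which one step of the scheme on $J$ cells has norm at most $1+C/J$. The error estimate follows by iterating this one
inequality. Neither normal mode analysis nor discrete integration by parts is needed.
\end{abstract}

\section{Introduction}

The solution of a transport equation leaves the spatial domain through the \emph{outflow} boundary, where no condition has to be
imposed. A finite difference scheme whose stencil reaches downstream nevertheless asks for values outside the domain. The usual
remedy is to extrapolate them from the interior, by setting a finite difference of some order $k_b$ equal to zero. These are the
\emph{Neumann type} numerical boundary conditions.

Their stability for dissipative schemes was announced by Kreiss \cite{Kre66} and proved by Goldberg \cite{Gol77} within the normal
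mode theory of \cite{GKS72}; see also \cite{GT81}. Coulombel and Lagouti\`ere \cite{CL20} then used the energy method to treat every
explicit, two time level, $\ell^2$-stable scheme of order $k\ge 1$. They proved convergence in $\ell^\infty$ on an interval at the
rate $\min(k,k_b)-1/2$. Their proof starts with an induction on $k_b$ on a half-line, which rests on a decomposition of quadratic
forms into telescopic and dissipative parts and on a reflection argument. Duhamel's formula then gives two half-line convergence
theorems, one for each boundary. These are glued by finite speed of propagation, and the argument is restarted on successive time
intervals with the help of a separate stability estimate.

To our knowledge no shorter proof has appeared. The extension to nonzero inflow data in \cite{BNSTC21} uses the results of
\cite{CL20} as a black box. Direct energy arguments, in which the $\ell^2$ norm is modified by finitely many quadrature weights, are
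given in \cite{CLu20,BC24} for particular stencils and extrapolation of order at most two. It is also shown in \cite{CLu20} that this
method fails for a fourth order scheme of Strang with the standard first or second order extrapolation.

The purpose of this article is to prove the full theorem of \cite{CL20} from a single inequality for one time step. There are three
ingredients.
\begin{itemize}
\item We continue a sequence beyond the outflow boundary by a \emph{geometric tail} of ratio $\rho$, and use that the scheme is a
contraction on $\ell^2(\Z)$. The cases $\rho=0$ and $\rho\to1$ give the only two boundary estimates we need. This replaces the
decomposition of quadratic forms and the reflection.
\item We use a \emph{discrete Sobolev norm} with geometric weights. The boundary terms of the successive differences then telescope,
which replaces the induction on $k_b$.
\item We put a \emph{cut-off inside the norm}. The resulting inequality holds on the interval and applies directly to the error. No
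half-line convergence theorem, splitting of the data or restart in time is required.
\end{itemize}

Several ideas are borrowed. The estimate for $\rho=0$ and its proof come from Coulombel and Gloria \cite{CG11}, following Wu
\cite{Wu95}. The idea of passing to differences of the solution, and of recovering its trace from the outgoing energy flux, is that
of \cite{CL20}. In particular, inequality \eqref{neumann-ineq} below is implicit there, with a different proof. The limit $\rho\to1$
is an energy counterpart of the perturbation of the spatial root $1$ in normal mode analysis \cite{Gol77,GT81}. Localization by a
slowly varying cut-off is a standard device.

Section \ref{sect:2} describes the scheme and states the theorem. Section \ref{sect:3} proves the energy inequality on a half-line.
In Section \ref{sect:4} we transfer it to the interval and estimate the error.

\section{Main result}
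\label{sect:2}

Given a velocity $a>0$ and a length $L>0$, we consider the problem
\begin{equation}
\label{transport}
\partial_t u+a\,\partial_x u=0 \quad\text{on } \R^+\times(0,L)\,,\qquad u(t,0)=0\,,\qquad u(0,x)=u_0(x)\,.
\end{equation}
Its solution is $u_0(x-a\,t)$, where $u_0$ is extended by zero to $\R^-$. We fix $\lambda>0$ and, for an integer $J\ge1$, we set
$$
\Delta x:=L/J\,,\qquad \Delta t:=\lambda\,\Delta x\,,\qquad x_j:=j\,\Delta x\,,\qquad t^n:=n\,\Delta t\,.
$$
Let $r,p\in\N=\{0,1,\dots\}$ and let $a_{-r},\dots,a_p$ be real numbers independent of $J$ and $L$. Two commuting operators act on
real sequences indexed by $\Z$:
$$
(Av)_j:=\sum_{\ell=-r}^p a_\ell\,v_{j+\ell}\,,\qquad (Dv)_j:=v_j-v_{j-1}\,.
$$
For a fixed extrapolation order $k_b\in\N$, the numerical scheme is
\begin{equation}
\label{scheme}
\begin{cases}
u_j^{n+1}=(Au^n)_j\,, & n\in\N\,,\quad 1\le j\le J\,,\\
u_j^n=0\,, & n\in\N\,,\quad j\le 0\,,\\
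(D^{k_b}u^n)_j=0\,, & n\in\N\,,\quad J+1\le j\le J+p\,,\\
u_j^0=\dfrac{1}{\Delta x}\displaystyle\int_{x_{j-1}}^{x_j}u_0(y)\,{\rm d}y\,, & 1\le j\le J\,.
\end{cases}
\end{equation}
The third line determines the \emph{ghost values} $u^n_{J+1},\dots,u^n_{J+p}$ one after the other. Prescribing $u_j^n=0$ for all
$j\le0$, rather than for $1-r\le j\le0$, only serves to give this line a meaning when $k_b>J+r$. We also put $u_j^n:=0$ for
$j>J+p$. These values are never used, but they make $u^n$ an element of $\ell^2(\Z)$.

The assumption on the coefficients is the one in \cite{CL20}.

\begin{assumption}[Consistency and stability]
\label{as:scheme}
There holds $a_{-r}\,a_p\neq0$ and, for some integer $k\ge1$,
\begin{gather}
\sum_{\ell=-r}^p \ell^m\,a_\ell=(-\lambda\,a)^m\,,\qquad m=0,\dots,k\,,\label{consist}\\
\sup_{\theta\in\R}\,\Big|\sum_{\ell=-r}^p a_\ell\,{\rm e}^{i\,\ell\,\theta}\Big|\le1\,.\label{stab}
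\end{gather}
\end{assumption}

By Plancherel's theorem, \eqref{stab} means that $A$ is a contraction on $\ell^2(\Z)$. The case $m=1$ of \eqref{consist} forces
$p+r\ge1$. Throughout the article, $C$ denotes a positive constant that may change from line to line. It depends only on $a$,
$\lambda$, $k$, $k_b$ and the coefficients $a_\ell$.

\begin{theorem}
\label{thm:main}
Let Assumption \ref{as:scheme} hold, let $k_b\in\N$, and put $k_0:=\min(k,k_b)$. There is a constant $C$ with the following
property. For all $T>0$, $L>0$ and $J\ge1$, and for every $u_0\in H^{k_0+1}((0,L))$ such that $u_0(0)=\dots=u_0^{(k_0)}(0)=0$, the
solution to \eqref{scheme} satisfies
\begin{multline}
\label{main-estimate}
\sup_{0\le n\le T/\Delta t}\ \sup_{1\le j\le J}\,
\left|u_j^n-\frac1{\Delta x}\int_{x_{j-1}}^{x_j}u_0(y-a\,t^n)\,{\rm d}y\right|\\
\le C\,\big(\sqrt T+T\big)\,{\rm e}^{C\,T/L}\,\Delta x^{k_0-1/2}\,\|u_0\|_{H^{k_0+1}((0,L))}\,.
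\end{multline}
\end{theorem}

Since $k_0\le k$, this contains the main theorem of \cite{CL20}, which is stated for $L\ge1$ and for data in $H^{k+1}$ vanishing at
$0$ together with their first $k$ derivatives. As in \cite{CL20}, the proof bounds the $\ell^2$ norm of the error in $j$, and not
only its maximum.

\section{Preliminary estimate on a half-line}
\label{sect:3}

In this section the inflow boundary is ignored. We denote by $G$ the set of ghost indices and by $W$ a slightly larger window:
$$
G:=\{J+1,\dots,J+p\}\ \subset\ W:=\{J+1-r,\dots,J+p\}\,.
$$
For $v\in\ell^2(\Z)$ and $S\subset\Z$ we write
$$
\|v\|^2:=\sum_{j\le J}v_j^2\,,\qquad \|v\|_S^2:=\sum_{j\in S}v_j^2\,.
$$
No factor $\Delta x$ is included in these sums. Only the cases $m=0,1$ of \eqref{consist} are used in this section.

\begin{theorem}
\label{thm:half}
Under Assumption \ref{as:scheme} there are constants $c,M>0$, depending only on the coefficients $a_\ell$, such that the seminorm
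$\cN$ defined by
\begin{equation}
\label{defN}
\cN(v)^2:=\frac1c\,\sum_{m=0}^{k_b}M^m\,\|D^mv\|^2
\end{equation}
satisfies, for all $v\in\ell^2(\Z)$,
\begin{equation}
\label{half-ineq}
\cN(Av)^2+\|v\|_W^2\le\cN(v)^2+\frac{M^{k_b}}{c}\,\|D^{k_b}v\|_G^2\,.
\end{equation}
\end{theorem}

Because $D$ is a backward difference, we have $\|Dv\|\le2\,\|v\|$. Thus $\cN(v)$ depends only on $(v_j)_{j\le J}$, and
\begin{equation}
\label{equivN}
c^{-1/2}\,\|v\|\le\cN(v)\le C\,\|v\|\,.
\end{equation}
Theorem \ref{thm:half} therefore says that the extrapolated scheme on the half-line is a contraction for a norm equivalent to the
$\ell^2$ norm, with a trace term to spare. This does not conflict with the negative result of \cite{CLu20}, since $\cN$ does not come
from a change of quadrature weights. The proof rests on the following lemma.

\begin{lemma}
\label{lem:tail}
There are constants $c,M>0$, depending only on the coefficients $a_\ell$, such that for all $v\in\ell^2(\Z)$,
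\begin{align}
\|Av\|^2-\|v\|^2&\le\|v\|_G^2-c\,\|v\|_W^2\,,\label{dirichlet-ineq}\\
\|Av\|^2-\|v\|^2&\le c\,M\,\|Dv\|_W^2-c\,\|v\|_W^2\,.\label{neumann-ineq}
\end{align}
\end{lemma}

\begin{proof}
Put $b:=v_{J+p}$. For $0\le\rho\le1$, define a sequence $v^\rho$ by
$$
v^\rho_j:=v_j\quad(j\le J+p)\,,\qquad v_j^\rho:=\rho^{\,j-J-p}\,b\quad(j>J+p)\,.
$$
For $j\le J$ we have $v^\rho_j=v_j$ and $(Av^\rho)_j=(Av)_j$. If $\rho<1$, then $v^\rho\in\ell^2(\Z)$, and the contraction property
$\|Av^\rho\|_\Z^2\le\|v^\rho\|_\Z^2$ reads
\begin{equation}
\label{tail}
\|Av\|^2-\|v\|^2\le\sum_{j>J}q_j(\rho)\,,\qquad q_j(\rho):=(v^\rho_j)^2-(Av^\rho)_j^2\,.
\end{equation}

$\bullet$ \underline{The case $\rho=0$}. The right hand side of \eqref{tail} is $\|v\|_G^2-\sum_{j>J}(Av^0)_j^2$. For $i\in W$, the
number $(Av^0)_{i+r}$ equals $a_{-r}\,v_i$ plus a linear combination of $v_{i+1},\dots,v_{J+p}$. The map
$(v_i)_{i\in W}\mapsto((Av^0)_{i+r})_{i\in W}$ is thus triangular and invertible, and its matrix does not depend on $J$. Since
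$i+r>J$ for $i\in W$, we get $\sum_{j>J}(Av^0)_j^2\ge c_0\,\|v\|_W^2$ with $c_0>0$. This is \eqref{dirichlet-ineq} for any
$c\le c_0$.

\medskip
$\bullet$ \underline{The limit $\rho\to1$}. Let $\varphi(\rho):=\sum_\ell a_\ell\,\rho^\ell$, so that $\varphi(1)=1$ and
$\varphi'(1)=-\lambda\,a$. For $0<\rho<1$ and $j\ge J+p+r$, the stencil sees only the geometric tail, and
$(Av^\rho)_j=\varphi(\rho)\,v_j^\rho$. Hence
$$
\sum_{j\ge J+p+r}q_j(\rho)=\frac{1-\varphi(\rho)^2}{1-\rho^2}\,\rho^{2r}\,b^2\ \longrightarrow\ -\lambda\,a\,b^2
\qquad\text{as }\rho\to1\,.
$$
The other $p+r-1$ terms in \eqref{tail} tend to $q_j(1)$. To bound them, put $\delta:=\|Dv\|_W$. Summing differences gives
\begin{equation}
\label{almost-constant}
|v^1_j-b|\le C\,\delta\qquad\text{for all }j\ge J+1-r\,.
\end{equation}
As $\sum_\ell a_\ell=1$, we also have $|(Av^1)_j-b|\le C\,\delta$ for $j>J$. Therefore $|q_j(1)|\le C\,(|b|\,\delta+\delta^2)$ for
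$j>J$. Letting $\rho\to1$ in \eqref{tail} and using Young's inequality, we obtain
$$
\|Av\|^2-\|v\|^2\le-\lambda\,a\,b^2+C\,(|b|\,\delta+\delta^2)\le-\frac{\lambda\,a}2\,b^2+C\,\delta^2\,.
$$
By \eqref{almost-constant}, $\|v\|_W^2\le C\,(b^2+\delta^2)$. Since $\lambda\,a>0$, the right hand side above is at most
$K\,\delta^2-c_1\,\|v\|_W^2$ for some constants $K,c_1>0$. We take $c:=\min(c_0,c_1)$ and $M:=K/c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:half}]
Take $c$ and $M$ from Lemma \ref{lem:tail}. Apply \eqref{neumann-ineq} to $D^mv$ for $0\le m<k_b$, and \eqref{dirichlet-ineq} to
$D^{k_b}v$. Since $A$ and $D$ commute, we get
$$
\cN(Av)^2-\cN(v)^2\le\sum_{m=0}^{k_b-1}\Big(M^{m+1}\|D^{m+1}v\|_W^2-M^m\|D^mv\|_W^2\Big)
-M^{k_b}\|D^{k_b}v\|_W^2+\frac{M^{k_b}}c\,\|D^{k_b}v\|_G^2\,.
$$
The terms indexed by $W$ telescope to $-\|v\|_W^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
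\label{sect:4}

\subsection{Stability on the interval}

The inflow condition is adapted to the $\ell^2$ norm and the outflow condition to $\cN$. We combine the two with a cut-off. Let
$I:=\{1,\dots,J\}$, and let $\chi_j$ be $0$ for $j\le0$, $j/J$ for $j\in I$, and $1$ for $j>J$. Define
\begin{equation}
\label{defE}
\cE(u)^2:=\|u\|_I^2+\cN(\chi u)^2\,,
\end{equation}
where $(\chi u)_j:=\chi_j\,u_j$. The quantity $\cE(u)$ depends only on $(u_1,\dots,u_J)$. It is a norm on $\R^J$ and, by
\eqref{equivN},
\begin{equation}
\label{equivE}
\|u\|_I\le\cE(u)\le C\,\|u\|_I\,.
\end{equation}

\begin{proposition}
\label{prop:interval}
Under Assumption \ref{as:scheme} there is a constant $C_0$ such that, for every $J\ge1$ and every $u\in\ell^2(\Z)$ that vanishes for
$j\le0$,
\begin{equation}
\label{one-step}
\cE(Au)^2\le\Big(1+\frac{C_0}J\Big)\,\cE(u)^2+C_0\,\|D^{k_b}u\|_G^2\,.
\end{equation}
\end{proposition}

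In particular, the iteration matrix of \eqref{scheme} has norm at most $1+C_0/J$ with respect to $\cE$, which recovers
\cite[Proposition 4.1]{CL20}. Exponential growth on an interval is studied in \cite{Ben22}, and \cite{BCF25} gives numerical evidence
that the term $C_0/J$ cannot be removed in general.

\begin{proof}
Put $v:=\chi u$, $g:=\|D^{k_b}u\|_G$ and $s:=\|u\|_I+g$. Each $u_j$ equals $(D^{k_b}u)_j$ plus a fixed linear combination of the
$k_b$ preceding entries. Using this successively for $j=J+1,\dots,J+p$, we find
$$
\sum_{j\le J+p}u_j^2\le C\,s^2\,.
$$
Next, $|\chi_j-\chi_{j+\ell}|\le|\ell|/J$ and
$$
(\chi Au-Av)_j=\sum_{\ell=-r}^pa_\ell\,(\chi_j-\chi_{j+\ell})\,u_{j+\ell}\,.
$$
The same formula holds for $D^{k_b}$, with its own coefficients. Since $\chi=1$ on $G$, it follows that
$$
\|\chi Au-Av\|+\|D^{k_b}u-D^{k_b}v\|_G\le C\,s/J\,.
$$
By \eqref{equivN} we deduce $\cN(\chi Au)\le\cN(Av)+C\,s/J$, and also $\cN(Av)\le C\,s$. We square the first bound and apply Theorem
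\ref{thm:half} to $v$. As $J\ge1$, this gives
$$
\cN(\chi Au)^2\le\cN(Av)^2+C\,s^2/J\le\cN(v)^2-\|v\|_W^2+C\,g^2+C\,s^2/J\,.
$$
On the other hand, $u$ vanishes for $j\le0$ and coincides with $v$ on $G\subset W$. So \eqref{dirichlet-ineq} gives
$$
\|Au\|_I^2\le\|Au\|^2\le\|u\|_I^2+\|u\|_G^2\le\|u\|_I^2+\|v\|_W^2\,.
$$
When the last two inequalities are added, the trace terms cancel and
$$
\cE(Au)^2\le\cE(u)^2+C\,g^2+C\,s^2/J\,.
$$
Since $s^2\le2\,\cE(u)^2+2\,g^2$, this proves \eqref{one-step}.
\end{proof}

\subsection{Convergence}

By the conditions on $u_0$ at $x=0$, its extension by zero belongs to $H^{k_0+1}((-\infty,L))$ and has the same norm. There is a
bounded extension operator from $H^{k_0+1}((-\infty,0))$ to $H^{k_0+1}(\R)$, see \cite[Chapter 5]{AF03}. Translating it by $L$, we
obtain a function $U$ that equals $u_0$ on $(0,L)$, vanishes on $\R^-$, and satisfies
$$
\|U\|_{H^{k_0+1}(\R)}\le C\,\|u_0\|_{H^{k_0+1}((0,L))}
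$$
with $C$ independent of $L$. By linearity we may assume that $\|u_0\|_{H^{k_0+1}((0,L))}=1$. For $j\in\Z$ and $n\in\N$, define
$$
w_j^n:=\frac1{\Delta x}\int_{x_{j-1}}^{x_j}U(y-a\,t^n)\,{\rm d}y\,,\qquad\eps^n:=u^n-w^n\in\ell^2(\Z)\,.
$$
For $j\in I$, $|\eps_j^n|$ is the quantity to be estimated in \eqref{main-estimate}. Since $a>0$, the sequence $\eps^n$ vanishes for
$j\le0$. Moreover, with $f^n:=Aw^n-w^{n+1}$,
\begin{equation}
\label{error}
\eps^0=0\ \text{ on }I\,,\qquad\eps^{n+1}=A\eps^n+f^n\ \text{ on }I\,,\qquad D^{k_b}\eps^n=-D^{k_b}w^n\ \text{ on }G\,.
\end{equation}

$\bullet$ \underline{The boundary error}. The number $(D^{k_0}w^n)_j$ is a cell average of a difference of order $k_0$ and step
$\Delta x$ of a translate of $U$. Its modulus is therefore at most $\Delta x^{k_0}\,\|U^{(k_0)}\|_{L^\infty(\R)}$. Each further
application of $D$ at most doubles this bound, and $H^1(\R)$ embeds in $L^\infty(\R)$. Thus
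\begin{equation}
\label{boundary-error}
\|D^{k_b}\eps^n\|_G\le C\,\Delta x^{k_0}\,.
\end{equation}

$\bullet$ \underline{The interior error}. The number $f^n_j$ is the average over $(x_{j-1},x_j)$ of $R(\cdot-a\,t^n)$, where
$$
R:=\sum_{\ell=-r}^pa_\ell\,U(\cdot+\ell\,\Delta x)-U(\cdot-\lambda\,a\,\Delta x)\,.
$$
For every $h\in\R$, Taylor's formula with integral remainder gives
$$
\Big\|U(\cdot+h)-\sum_{m=0}^{k_0}\frac{h^m}{m!}\,U^{(m)}\Big\|_{L^2(\R)}\le|h|^{k_0+1}\,\|U^{(k_0+1)}\|_{L^2(\R)}\,.
$$
The Taylor polynomials cancel in $R$ by \eqref{consist}, because $k_0\le k$. Hence $\|R\|_{L^2(\R)}\le C\,\Delta x^{k_0+1}$. By
\eqref{equivE} and the Cauchy-Schwarz inequality on each cell,
\begin{equation}
\label{interior-error}
\cE(f^n)\le C\,\Delta x^{-1/2}\,\|R\|_{L^2(\R)}\le C\,\Delta x^{k_0+1/2}\,.
\end{equation}

$\bullet$ \underline{Conclusion}. Put $X_n:=\cE(\eps^n)$ and $\mu:=(1+C_0/J)^{1/2}\ge1$. We apply the triangle inequality in
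\eqref{error}, then Proposition \ref{prop:interval} to $\eps^n$. With \eqref{boundary-error} and \eqref{interior-error}, this gives
$X_0=0$ and
$$
X_{n+1}\le\big(\mu^2X_n^2+\alpha^2\big)^{1/2}+\beta\,,\qquad\alpha:=C\,\Delta x^{k_0}\,,\quad\beta:=C\,\Delta x^{k_0+1/2}\,.
$$
Since $(\sqrt n\,\alpha+n\,\beta)^2+\alpha^2\le(\sqrt{n+1}\,\alpha+n\,\beta)^2$, induction on $n$ yields
$$
X_n\le\mu^n\,\big(\sqrt n\,\alpha+n\,\beta\big)\,.
$$
If $n\le T/\Delta t=T/(\lambda\,\Delta x)$, then $n/J\le T/(\lambda\,L)$ and so $\mu^n\le{\rm e}^{C\,T/L}$. We conclude that
$$
\sup_{j\in I}|\eps_j^n|\le\|\eps^n\|_I\le X_n\le C\,\big(\sqrt T+T\big)\,{\rm e}^{C\,T/L}\,\Delta x^{k_0-1/2}\,,
$$
which is \eqref{main-estimate}.\qed

\end{document}
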